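\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{rotar}{Berry--Esseen bound}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ERR}{\mathrm{ERR}}
\newcommand{\TLd}{T_{\mathrm{Ld}}}
\newcommand{\Tmin}{T_A^{\min}}

\title{Sequential Multiple Testing:\\ A Direct Proof of Second-Order Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
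\maketitle

\begin{abstract}
We consider sequential procedures for identifying the signals among finitely many independent data streams. Liu and Song recently gave general conditions under which the expected sample size (ESS) of a procedure is within a constant of the minimum, and they expanded this minimum to second order. Their proofs rest on Lorden's theorem on nearly Bayes tests and on nonlinear renewal theory. We prove both results without these tools. The Cauchy--Schwarz inequality and a change of measure show that the minimal ESS equals, up to a constant, the expected number of times a log-likelihood statistic lies below a threshold. The optimality theorem follows at once. This expected number is a sum of fixed-sample probabilities, so the expansion follows from a classical Berry--Esseen bound. The resulting remainder is bounded, and the uniqueness assumption of the original expansion is not needed.
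\end{abstract}

\section{Introduction}

In multiple testing, $K$ hypotheses are decided together under a joint error criterion, such as a generalized familywise error rate \cite{LR} or the false discovery rate \cite{BH}. When observations arrive over time, the sample size can adapt to them, as in Wald's sequential probability ratio test \cite{Wald}. Errors of both types can then be controlled, and procedures are compared by their expected sample size (ESS). For streams that are stopped simultaneously, procedures whose ESS is asymptotically equivalent to the minimum were found in \cite{SF17,SF19,HB}.

Specifically, let $\Delta(\theta)$ be the class of procedures that meet an error requirement at level $\theta$, and let $A$ be the set of streams that carry a signal. The benchmark is
\[
\Tmin(\Delta(\theta)):=\inf_{(T,D)\in\Delta(\theta)}\E_A[T],
\]
where $T$ is the sample size and $D$ the decision. Liu and Song \cite{LS} obtained two general results about it. Their main theorem \cite[Theorem 1]{LS} gives conditions under which a procedure is \emph{second-order optimal}, that is, its ESS exceeds the benchmark by a bounded amount. Their second theorem \cite[Theorem 2]{LS} expands the benchmark into a logarithmic term and a square-root correction.

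The first result is deduced in \cite{LS} from Lorden's theorem \cite[Theorem 2.1]{L67}. That theorem sharpens \cite{KS}, and says that a rule based on the posterior loss is within $O(c)$ of the Bayes risk when each observation costs $c$. The second result also uses the nonlinear renewal theory of \cite{NZ}, moment bounds for first passage and last exit times, and a multivariate normal approximation. The form of the correction goes back to \cite[Theorem 3.3]{DTV}, whose proof is questioned in \cite[Appendix C]{LS}. A square-root expansion of a related passage time, for bounded increments, appears in \cite[Lemma OA.1.1]{LL}.

\smallskip
\noindent\textbf{Our contributions.}
We prove both theorems from one inequality, Lemma \ref{lem:key}. Let $U$ count the times at which no correct decision has enough evidence against all the configurations that would make it wrong. The posterior-loss rule stops by time $U+1$. On the other hand, once any procedure with small errors has stopped, the chance that the evidence is still insufficient $n$ steps later is geometrically small in $n$. Hence $\E_A[U]$ is within a constant of the benchmark.

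First, this gives the main theorem of \cite{LS}, as Theorem \ref{thm:opt} below. The proof takes less than a page, has explicit constants, and involves no Bayes risk, overshoot or second moment. Lorden's bound for this model comes out as a consequence (Remark \ref{rk:lorden}).

Second, $\E_A[U]$ is a sum of probabilities at deterministic times, so no passage time has to be analyzed. Normal approximation of each term gives Theorem \ref{thm:exp}. It contains \cite[Theorem 2]{LS}, reduces the remainder there to $O(1)$, and drops the assumption of a unique most favorable subset. Both improvements are posed as open problems in \cite[Section 6]{LS}.

The ingredients are classical. We use Chernoff's bound \cite{Ch} with exponent $1/2$ and Wald's likelihood ratio identity. Bounding how long one rule continues after a competitor has stopped is the idea behind the comparisons in \cite{L77,LS}. Counting visits in place of waiting for a first passage, and summing normal approximations over time, are standard in renewal theory; see \cite{Gut} for background. The only substantial result that we quote is the Berry--Esseen bound of Rotar' \cite{Rotar}, and it is used only for Theorem \ref{thm:exp}.

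\smallskip
\noindent\textbf{Organization.}
Section \ref{sec:form} describes the model, and Section \ref{sec:main} states the two theorems. Section \ref{sec:app} treats three error metrics, and Section \ref{sec:concl} concludes. The theorems are proved in Appendices \ref{app:opt} and \ref{app:exp}.

\section{Problem Formulation}\label{sec:form}

\subsection{Model and Procedures}

Stream $k\in[K]:=\{1,\dots,K\}$ consists of i.i.d.\ observations, with density $f_1^k$ if it carries a signal and $f_0^k$ otherwise. The streams are independent. The signal subset belongs to a known family $\cA\subset 2^{[K]}$, and we put $N:=|\cA|$. Thus under $\Prob_A$, for $A\in\cA$, the observation vectors $X_1,X_2,\dots$ are i.i.d.\ with the product density $f_A=\prod_{k\in A}f_1^k\prod_{k\notin A}f_0^k$. Let $\cF_t:=\sigma(X_1,\dots,X_t)$. A procedure $\delta=(T,D)$ consists of a stopping time $T$ and an $\cF_T$-measurable decision $D\in\cA$.

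\begin{assumption}\label{as:kl}
For every $k$, both Kullback--Leibler divergences between $f_0^k$ and $f_1^k$ are positive and finite.
\end{assumption}

The densities $f_A$ then define distinct and mutually absolutely continuous laws. In particular,
\[
\gamma:=\max_{A\ne G}\int\sqrt{f_Af_G}<1 .
\]

\subsection{Loss Functions and Lorden's Rule}

Let $\cW(d\mid G)\ge0$ be the loss from deciding $d\in\cA$ when $G\in\cA$ is true, with $\cW(G\mid G)=0$. Write $w_-$ and $w_+$ for the smallest and largest positive values of $\cW$, and define
\[
\cH_d:=\{G\in\cA:\cW(d\mid G)>0\},\qquad
\ERR(\delta):=\frac1N\sum_{G\in\cA}\E_G[\cW(D\mid G)].
\]
Let $\pi_t(G)$ be the posterior probability of $G$ given $\cF_t$ under the uniform prior, so that $\pi_t(G)$ is proportional to $\prod_{s\le t}f_G(X_s)$. For $c>0$, Lorden's rule stops at
\[
\TLd(c):=\min\Bigl\{t\ge1:\ \min_{d\in\cA}\sum_{G\in\cA}\pi_t(G)\,\cW(d\mid G)<c\Bigr\}
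\]
and selects a minimizing $d$. Averaging the posterior loss at stopping shows that this rule has $\ERR\le c$.

Let $\Theta\subset(0,1)^r$ be a set of error levels. For each $\theta\in\Theta$, let $\Delta(\theta)$ be a class of procedures and let $\delta_0(\theta)=(T_0(\theta),D_0(\theta))$ be a member of it. The following are the three conditions of \cite[Theorem 1]{LS}.

\begin{assumption}\label{as:main}
There are a loss function $\cW$, a constant $L>0$ and costs $c_\theta>0$ such that, for all $\theta\in\Theta$:
\begin{enumerate}
\item[(i)] $\cH_d\neq\emptyset$ for every $d\in\cA$;
\item[(ii)] $T_0(\theta)\le\TLd(c_\theta)$ almost surely under every $\Prob_A$;
\item[(iii)] $\ERR(\delta)\le Lc_\theta$ for every $\delta\in\Delta(\theta)$.
\end{enumerate}
\end{assumption}

\section{Frequentist Optimality via Occupation Times}\label{sec:main}

\subsection{The Occupation Time}

Fix $A\in\cA$. Let $S_t$ be the random walk with coordinates
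\[
S_{t,G}:=\sum_{s=1}^t\log\frac{f_A(X_s)}{f_G(X_s)},\qquad G\in\cA\setminus\{A\}.
\]
Let $\cD:=\{d\in\cA:\cW(d\mid A)=0\}$ be the set of decisions that are correct under $A$. Note that $A\in\cD$, and that $A\notin\cH_d$ for $d\in\cD$. For a vector $x$ indexed by $\cA\setminus\{A\}$, put
\[
g(x):=\max_{d\in\cD}\ \min_{G\in\cH_d}x_G .
\]
Given $c>0$, we define the threshold and the occupation time
\begin{equation}\label{eq:U}
b:=\log(Nw_+/c),\qquad U(c):=\#\{t\ge1:\ g(S_t)\le b\}.
\end{equation}

\subsection{Second-Order Optimality}

The proof of the first theorem is in Appendix \ref{app:opt}. Set
\[
C_0:=\frac{2N^2}{1-\gamma}\sqrt{\frac{w_+}{w_-}} .
\]

\begin{theorem}\label{thm:opt}
Suppose Assumptions \ref{as:kl} and \ref{as:main} hold. For all $A\in\cA$ and $\theta\in\Theta$,
\begin{equation}\label{eq:sandwich}
\E_A[U(c_\theta)]-C_0\sqrt L\ \le\ \Tmin(\Delta(\theta))\ \le\ \E_A[T_0(\theta)]\ \le\ \E_A[U(c_\theta)]+1\ <\ \infty .
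\end{equation}
In particular, with $M:=1+C_0^2/8$,
\begin{equation}\label{eq:opt}
\E_A[T_0(\theta)]-\Tmin(\Delta(\theta))\ \le\ 1+C_0\sqrt L\ \le\ (2L+M)\,|\cA| .
\end{equation}
\end{theorem}

For a given model, $M$ depends only on $\cW$. Thus \eqref{eq:opt} is the conclusion of \cite[Theorem 1]{LS}. That theorem also assumes that the log-likelihood ratios have finite second moments, which we do not need.

\subsection{Second-Order Expansion of the Minimum ESS}

Let $\mu$ and $\Sigma$ be the mean and covariance matrix of $S_1$ under $\Prob_A$. The coordinates of $\mu$ are Kullback--Leibler divergences, so they are positive. Define
\[
I:=g(\mu)>0,\qquad
\cD_*:=\Bigl\{d\in\cD:\min_{G\in\cH_d}\mu_G=I\Bigr\},\qquad
\cC_d:=\{G\in\cH_d:\mu_G=I\}.
\]
With $Z\sim\mathcal N(0,\Sigma)$, let
\[
h:=\E\Bigl[\min_{d\in\cD_*}\ \max_{G\in\cC_d}Z_G\Bigr].
\]
The next theorem is proved in Appendix \ref{app:exp}.

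\begin{theorem}\label{thm:exp}
Suppose Assumptions \ref{as:kl} and \ref{as:main} hold, and that $\log(f_1^k/f_0^k)$ has a finite third absolute moment under $f_0^k$ and $f_1^k$ for every $k$. If $c_\theta\to0$ as $\theta\to0$, then for every $A\in\cA$, as $\theta\to0$ in $\Theta$,
\[
\Tmin(\Delta(\theta))=\frac{\log(1/c_\theta)}{I}+\frac{h\sqrt{\log(1/c_\theta)}}{I^{3/2}}+O(1).
\]
\end{theorem}

\begin{remark}\label{rk:compare}
The constant $I$ is the quantity $\mathrm{KL}^{\cW}_{A,*}$ of \cite{LS}, since decisions outside $\cD$ contribute zero to the maximum that defines the latter. Their assumption of a unique most favorable subset says that $\cD_*$ has a single element $d$, and then $h$ is their $h_A^{\cW}$. If $|\cC_d|=1$ (the asymmetric case), then $h=0$ and we obtain \cite[Theorem 2(a)]{LS}. If $|\cC_d|\ge2$ (the symmetric case), we obtain \cite[Theorem 2(b)]{LS} with $O(1)$ in place of $O((\log(1/c_\theta))^{1/4+\epsilon/2})$, and with no moments beyond the third. We also do not assume that membership in $\Delta(\theta)$ depends on the decision alone.
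\end{remark}

\section{Applications under Different Error Metrics}\label{sec:app}

Let $\cA=2^{[K]}$. The table lists three classes studied in \cite{LS}, each with a loss that takes only the values $0$ and $1$. The constraints are imposed for all $A$, and the integers satisfy $1\le m_0\le K$, $m_1,m_2\ge1$ and $m_1+m_2\le K$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\hline
Error metric & Constraints & $\cW(d\mid A)=1$ when\\
\hline
Misclassification & $\Prob_A(|D\triangle A|\ge m_0)\le\alpha$ & $|d\triangle A|\ge m_0$\\
Familywise & $\Prob_A(|D\setminus A|\ge m_1)\le\alpha$, \ $\Prob_A(|A\setminus D|\ge m_2)\le\beta$ & $|d\setminus A|\ge m_1$ or $|A\setminus d|\ge m_2$\\
False discovery & $\E_A\frac{|D\setminus A|}{|D|\vee1}\le\alpha$, \ $\E_A\frac{|A\setminus D|}{|D^c|\vee1}\le\beta$ & $d\ne A$\\
\hline
\end{tabular}
\end{center}

\begin{corollary}
Suppose Assumption \ref{as:kl} and the moment condition of Theorem \ref{thm:exp} hold. Let $\alpha\to0$, with $\beta/\alpha$ bounded away from $0$ and $\infty$. For each class above and every $A\subset[K]$, the minimal ESS is
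\[
\frac{|\log\alpha|}{I}+\frac{h\sqrt{|\log\alpha|}}{I^{3/2}}+O(1).
\]
\end{corollary}

\begin{proof}
For the first class, put $\beta:=\alpha$. Take $c_\theta:=\min\{\alpha,\beta\}/N$, and let $\delta_0(\theta)$ be Lorden's rule with this cost. Since its $\ERR$ is at most $c_\theta$, it has $\Prob_A(\cW(D\mid A)=1)\le\min\{\alpha,\beta\}$ for all $A$, so it belongs to the class. Condition (i) holds because $d^c\in\cH_d$, and (ii) is trivial. Every member of the class has $\ERR\le K(\alpha+\beta)$, which gives (iii). Theorem \ref{thm:exp} applies, and $\log(1/c_\theta)=|\log\alpha|+O(1)$.
\end{proof}

\begin{example}
Consider the familywise class with identical streams and $A=\emptyset$. Let $\iota$ and $\sigma^2$ be the mean and variance of $\log(f_0^k/f_1^k)$ under $f_0^k$. Then $I=m_2\iota$, $\cD_*=\{d:|d|<m_1\}$ and $\cC_d=\{G\subset d^c:|G|=m_2\}$. The uniqueness assumption of \cite{LS} therefore fails whenever $m_1\ge2$. We may take $Z_G=\sigma\sum_{k\in G}\zeta_k$ with independent standard normal variables $\zeta_1,\dots,\zeta_K$. If $\zeta_{(1)}\ge\dots\ge\zeta_{(K)}$ are their ordered values, the minimizing $d$ removes the $m_1-1$ largest, so
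\[
h=\sigma\sum_{j=m_1}^{m_1+m_2-1}\E[\zeta_{(j)}].
\]
For $(K,m_1,m_2)=(4,3,1)$ this is negative, which cannot happen under uniqueness.
\end{example}

\section{Conclusions and Future Work}\label{sec:concl}

Under the conditions of \cite{LS}, the minimal ESS is an expected occupation time up to a bounded error. Second-order optimality and the second-order expansion both follow from this fact.

Some questions remain. We do not identify the constant term of the expansion. The constant $C_0$ grows with $|\cA|$, which may be exponential in $K$. Finally, as in \cite{LS}, the applications require $\alpha$ and $\beta$ to be of the same order.

\appendix

\section{Proof of Theorem \ref{thm:opt}}\label{app:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We apply Lemma \ref{lem:key} below with $c=c_\theta$. By part (b) and condition (iii), every $(T,D)\in\Delta(\theta)$ has $\E_A[T]\ge\E_A[U(c_\theta)]-C_0\sqrt L$. This is the first inequality in \eqref{eq:sandwich}. The second holds because $\delta_0(\theta)\in\Delta(\theta)$, and the third follows from part (a) and condition (ii). Finiteness is part (b) for a procedure with $T\equiv1$. Finally, \eqref{eq:opt} follows from \eqref{eq:sandwich} and $C_0\sqrt L\le 2L+C_0^2/8$.
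\end{proof}

\begin{lemma}\label{lem:key}
Suppose Assumptions \ref{as:kl} and \ref{as:main}(i) hold. Let $A\in\cA$ and $c>0$. Then
\begin{enumerate}
\item[(a)] $\TLd(c)\le U(c)+1$ almost surely under $\Prob_A$;
\item[(b)] $\E_A[U(c)]\le\E_A[T]+C_0\sqrt{\ERR(\delta)/c}$ for every procedure $\delta=(T,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $g(S_t)>b$, then some $d\in\cD$ has $\pi_t(G)\le e^{-S_{t,G}}<e^{-b}$ for all $G\in\cH_d$. The posterior loss of this $d$ is less than $Nw_+e^{-b}=c$. Hence every $t$ with $1\le t<\TLd(c)$ is counted by $U(c)$.

(b) We may assume $\E_A[T]<\infty$. Let $n\ge1$ and $G\ne A$, and let $\Gamma\in\cF_T$ be contained in $\{T<\infty\}$. Then
\begin{equation}\label{eq:cs}
\begin{aligned}
\Prob_A\bigl(\Gamma\cap\{S_{T+n,G}\le b\}\bigr)
&\le e^{b/2}\,\E_A\bigl[\one_\Gamma\, e^{-S_{T+n,G}/2}\bigr]\\
&\le e^{b/2}\gamma^n\,\E_A\bigl[\one_\Gamma\, e^{-S_{T,G}/2}\bigr]
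\ \le\ e^{b/2}\gamma^n\sqrt{\Prob_A(\Gamma)\,\Prob_G(\Gamma)} .
\end{aligned}
\end{equation}
The first step is Markov's inequality. The second holds because the observations after time $T$ are i.i.d.\ and independent of $\cF_T$, and $\E_A[e^{-S_{1,G}/2}]=\int\sqrt{f_Af_G}\le\gamma$. The third is the Cauchy--Schwarz inequality combined with the likelihood ratio identity $\E_A[\one_\Gamma e^{-S_{T,G}}]=\Prob_G(\Gamma)$.

For $B\in\cA$, let $\Gamma_B:=\{T<\infty,\ \cW(D\mid B)>0\}$ be the event that the decision is wrong for $B$. By the definition of $\ERR$,
\[
\Prob_B(\Gamma_B)\le\varepsilon:=N\,\ERR(\delta)/w_- .
\]
So for both $\Gamma=\Gamma_A$ and $\Gamma=\Gamma_G$, the right side of \eqref{eq:cs} is at most $\gamma^n\sqrt{\varepsilon e^b}$.

Now suppose that $T<\infty$ and $g(S_{T+n})\le b$. Then for each $d\in\cD$ there is a $G\in\cH_d$, necessarily different from $A$, with $S_{T+n,G}\le b$. If $D\in\cD$, take $d=D$; then $\Gamma_G$ occurs. If $D\notin\cD$, then $\Gamma_A$ occurs, and we take $d=A$. Therefore
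\[
\Prob_A\bigl(g(S_{T+n})\le b\bigr)
\le\sum_{G\ne A}\Prob_A\bigl((\Gamma_A\cup\Gamma_G)\cap\{S_{T+n,G}\le b\}\bigr)
\le 2N\gamma^n\sqrt{\varepsilon e^b}.
\]
Since $U(c)\le T+\sum_{n\ge1}\one\{g(S_{T+n})\le b\}$ and $\varepsilon e^b=N^2(w_+/w_-)\ERR(\delta)/c$, summing over $n$ proves (b).
\end{proof}

\begin{remark}\label{rk:lorden}
Let $\E$ denote the average of $\E_A$ over $A\in\cA$. Lorden's rule has $\ERR\le c$. By Lemma \ref{lem:key}, for every procedure $\delta=(T,D)$, its integrated risk is therefore at most
\[
c\,\E[\TLd(c)]+c\ \le\ c\,\E[T]+C_0\sqrt{c\,\ERR(\delta)}+2c\ \le\ c\,\E[T]+\ERR(\delta)+(2+C_0^2/4)\,c .
\]
This is the case of \cite[Theorem 2.1]{L67} on which \cite{LS} relies.
\end{remark}

\section{Proof of Theorem \ref{thm:exp}}\label{app:exp}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $b$ be given by \eqref{eq:U} with $c=c_\theta$. By \eqref{eq:sandwich},
\[
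\Tmin(\Delta(\theta))=\sum_{t\ge1}\Prob_A\bigl(g(S_t)\le b\bigr)+O(1).
\]
Lemma \ref{lem:clt} below replaces $S_t$ by $t\mu+\sqrt t\,Z$ at a bounded total cost, and Lemma \ref{lem:gauss} evaluates the resulting sum as $b/I+h\sqrt b/I^{3/2}+O(1)$. Since $b-\log(1/c_\theta)$ is a constant, the theorem follows.
\end{proof}

\subsection{Supporting Lemmas}

Throughout this subsection, the assumptions of Theorem \ref{thm:exp} are in force. We use the following form of the central limit theorem.

\begin{rotar}[Rotar' \cite{Rotar}; see also \cite{Saz}]
Let $V_1,V_2,\dots$ be i.i.d.\ in $\mathbb R^p$, with mean zero, identity covariance matrix and $\E\|V_1\|^3<\infty$. Let $Y$ be standard normal in $\mathbb R^p$. There is a constant $C_p$, depending only on $p$, such that for every $t\ge1$ and every convex Borel set $Q$ with nonempty boundary,
\[
\Bigl|\Prob\Bigl(\frac{V_1+\dots+V_t}{\sqrt t}\in Q\Bigr)-\Prob(Y\in Q)\Bigr|
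\le\frac{C_p\,\E\|V_1\|^3}{\sqrt t\,\bigl(1+\operatorname{dist}(0,\partial Q)^3\bigr)} .
\]
\end{rotar}

\begin{lemma}\label{lem:clt}
The sum $\sum_{t\ge1}\bigl|\Prob_A(g(S_t)\le b)-\Prob(g(t\mu+\sqrt t\,Z)\le b)\bigr|$ is bounded uniformly in $b>0$.
\end{lemma}

\begin{proof}
For nonempty $J\subset\cA\setminus\{A\}$, let $O_J:=\{x:\min_{G\in J}x_G>b\}$. The set $\{g>b\}$ is the union of the orthants $O_{\cH_d}$ over $d\in\cD$, and $O_J\cap O_{J'}=O_{J\cup J'}$. By inclusion--exclusion, it suffices to fix $J$ and bound $\sum_t a_t$, where
\[
a_t:=\bigl|\Prob_A(S_t\in O_J)-\Prob(t\mu+\sqrt t\,Z\in O_J)\bigr| .
\]
We may assume that $\Sigma$ has rank $p\ge1$. Write $\Sigma=RR^\top$, where $R$ has $p$ columns. Then almost surely $S_t=t\mu+R(V_1+\dots+V_t)$, with $V_s$ as in the Berry--Esseen bound, and we may take $Z=RY$. Thus $a_t$ is the left side of that bound for the open convex set
\[
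Q_t:=\{y\in\mathbb R^p:\ t\mu+\sqrt t\,Ry\in O_J\}.
\]
If $\partial Q_t$ is empty, then $a_t=0$. Otherwise, let $\nu:=\min_{G\in J}\mu_G>0$ and $u:=\sqrt{b/\nu}$. The function $y\mapsto\min_{G\in J}(t\mu+\sqrt t\,Ry)_G$ equals $\nu t$ at the origin, equals $b$ on $\partial Q_t$, and has Lipschitz constant at most $\sqrt t\,\|R\|$. Hence
\[
\operatorname{dist}(0,\partial Q_t)\ge\frac{|\nu t-b|}{\sqrt t\,\|R\|}\ge\frac{\nu}{\|R\|}\,|\sqrt t-u| .
\]
It follows that $a_t\le Ct^{-1/2}(1+|\sqrt t-u|)^{-3}$, with $C$ independent of $t$ and $b$.

For each integer $k\ge1$, there are $2k+1\le3k$ indices $t$ with $k\le\sqrt t<k+1$. They satisfy $t^{-1/2}\le1/k$ and $1+|k-u|\le2(1+|\sqrt t-u|)$. Therefore
\[
\sum_{t\ge1}a_t\le24C\sum_{k\ge1}(1+|k-u|)^{-3}\le48C\sum_{j\ge1}j^{-3}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gauss}
Uniformly in $b>0$, we have $\sum_{t\ge1}\Prob(g(t\mu+\sqrt t\,Z)\le b)=b/I+h\sqrt b/I^{3/2}+O(1)$.
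\end{lemma}

\begin{proof}
The sum equals $\E[n(Z)]$, where $n(z):=\#\{t\ge1:g(t\mu+\sqrt t\,z)\le b\}$. Let
\[
\phi(z):=\max_{d\in\cD_*}\ \min_{G\in\cC_d}z_G .
\]
Since $Z$ and $-Z$ have the same law, $\E[\phi(Z)]=-h$.

Choose $\kappa>0$ such that unequal coordinates of $\mu$ differ by more than $2\kappa$. Adding a vector $x$ with $\|x\|_\infty\le\kappa$ preserves all strict inequalities between coordinates of $\mu$, so $g(\mu+x)=I+\phi(x)$. By homogeneity,
\[
g(t\mu+\sqrt t\,z)=It+\sqrt t\,\phi(z)\qquad\text{whenever } t\ge\|z\|_\infty^2/\kappa^2 .
\]
Put $y:=\phi(z)$, and let $v$ be the positive root of $Iv^2+yv=b$. Exactly $\lfloor v^2\rfloor$ integers $t\ge1$ satisfy $It+\sqrt t\,y\le b$. Hence $|n(z)-v^2|\le1+\|z\|_\infty^2/\kappa^2$.

With $u:=\sqrt{b/I}$, the equation for $v$ reads $v^2-u^2=-yv/I$. Dividing by $v+u$ gives $|v-u|\le|y|/I$, and so $|v^2-u^2+yu/I|\le y^2/I^2$. Since $|y|\le\|z\|_\infty$, we conclude that
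\[
\Bigl|n(z)-\frac bI+\frac{\phi(z)\sqrt b}{I^{3/2}}\Bigr|\le1+(\kappa^{-2}+I^{-2})\|z\|_\infty^2 .
\]
Setting $z=Z$ and taking expectations completes the proof.
\end{proof}

\begin{remark}
The decay in $\operatorname{dist}(0,\partial Q)$ is needed only to go beyond \cite{LS}. The ordinary Berry--Esseen bound for convex sets \cite{Saz} gives $a_t\le Ct^{-1/2}$, and Markov's inequality for third moments gives $a_t\le C(1+|\sqrt t-u|)^{-3}$. Grouping the terms as in Lemma \ref{lem:clt}, we get
\[
\sum_{t\ge1}a_t\le C'\sum_{k\ge1}\min\bigl\{1,\ k(1+|k-u|)^{-3}\bigr\}=O(b^{1/6})\qquad\text{as } b\to\infty,
\]
which is already smaller than the remainder in \cite[Theorem 2(b)]{LS}. In the asymmetric case, $g(S_t)$ equals one fixed coordinate $S_{t,G}$ unless $\|S_t/t-\mu\|_\infty>\kappa$, an event of probability $O(t^{-3/2})$. Then $\E_A[U(c)]$ is within $O(1)$ of the one-dimensional renewal function $\sum_t\Prob_A(S_{t,G}\le b)$, whose classical expansion $b/I+O(1)$ gives \cite[Theorem 2(a)]{LS}.
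\end{remark}

\end{document}
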